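\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\bM}{\mathbf M}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title{Conserved currents of massless fields\\ of any helicity in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All locally constructed conserved currents, and all conserved forms of lower degree, are classified for any finite collection of free massless fields in flat spacetime of any dimension $d\ge4$. The helicities are arbitrary, mixed symmetry and half-integer spin included. This extends the four-dimensional classification of Anco and Pohjanpelto. The conserved forms of degree at most $d-2$ are freely generated by an explicit finite-dimensional space of linear charges. Every conserved current is equivalent to a polynomial in these charges plus a sum of Wronskians of scalar waves. The waves that depend on the fields are obtained by contracting a field strength with a harmonic Killing--Yano tensor and taking conformal Lie derivatives. It is also shown that a linear symmetry is generated by a local current if and only if it acts trivially on the charges, and the independent towers of quadratic currents are counted.
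\end{abstract}

\section{Introduction}

A free massless field has infinitely many conserved currents built locally from its field strength, and it is a classical problem to find all of them. In four dimensions the problem was solved by Anco and Pohjanpelto, first for Maxwell's equations \cite{AP1} and then for a field of any spin $s\ge1/2$ \cite{AP2}. They proved that every current is equivalent to a linear current plus quadratic stress-energy, zilch and chiral currents, which are labelled by Killing spinors. The symmetries of these fields were classified in \cite{PA}. Currents that couple two different four-dimensional helicities were constructed in \cite{GSV}.

Less is known in higher dimensions. The linear symmetries of the scalar field were determined by Eastwood \cite{Ea}. For fields with spin, the completeness results that we know concern forms of degree at most $d-2$. These are known for $p$-form gauge fields \cite{HKS} and for symmetric gauge fields \cite{BB,BBG}, and the electric and magnetic charges of linearized gravity are studied in \cite{HHJM}. The method of \cite{AP2} does not carry over. It uses two-component spinors and conformal invariance, and for $d>4$ neither Maxwell's equations nor linearized gravity is conformally invariant.

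In this paper we classify the conserved forms of every degree below $d$, for every dimension $d\ge4$ and every finite collection of helicities. Two new features appear when $d>4$. There are non-trivial currents of degree higher than two in the fields, and the Killing--Yano tensors that label the quadratic currents must in addition be harmonic. We also determine which linear symmetries have a local current. Benedetti, Casini and Mag\'an \cite{BCM} showed that in quantum field theory a symmetry with a Noether current cannot act on generalized symmetries, and proposed that this is the only obstruction. We prove the corresponding equivalence for classical free massless fields and linear symmetries of any order.

The main results are stated in Sec.~\ref{results}. Symmetry operators are classified in Sec.~\ref{operators} by means of the translation principle of Jantzen and Zuckerman \cite{Hu}. Its use for constructing invariant operators goes back to Eastwood and Rice \cite{ER}, and the operators that arise are of the weight-shifting kind studied in \cite{KKS}. The conserved forms are classified in Sec.~\ref{currents} by means of local cohomology. Examples are given in Sec.~\ref{quantities}, and Sec.~\ref{remarks} records what remains open.

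\section{Method and main results}\label{results}

Let $V=\C^d$ be complexified Minkowski space, and put
\[
n=d-2,\qquad m=\lfloor n/2\rfloor,\qquad G=\mathrm{Spin}(d,\C),\qquad L=\mathrm{Spin}(n,\C).
\]
A \emph{helicity} is a dominant weight $\lambda=(\lambda_1,\dots,\lambda_m)$ of $L$. Its module is $F_\lambda$, its \emph{spin} is $s=|\lambda_1|$, and $\lambda^*$ is the helicity of the dual module. Weights of $G$ are written $\kappa=(\kappa_0;\kappa_1,\dots,\kappa_m)$, and $V_\kappa$ is the irreducible module with highest weight $\kappa$. The coordinate $\kappa_0$ is the eigenvalue of a boost $e$ commuting with $L$. For a $G$-module $W$, we write $W_w$ for the $L$-module on which $e=w$.

Let $R=\C[p_1,\dots,p_d]$, with maximal ideal $\mm=(p_1,\dots,p_d)$. The null cone $X=\{p\ne0,\ p^2=0\}$ is a homogeneous space $G/H$, where $H=L\ltimes\exp\mathfrak n$ and $\mathfrak n$ lowers the eigenvalues of $e$. The module $F_\lambda$ defines a homogeneous bundle $E_\lambda$ on $X$. By the Borel--Weil theorem,
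\begin{equation}
M_\lambda=\Gamma(X,E_\lambda)=\bigoplus_{k=s,s+1,\dots}V_{(k;\lambda)} .
\end{equation}
This is an $R$-module graded by $k$ and generated by $V_{(s;\lambda)}$.

The \emph{free massless field of helicity $\lambda$} is a field strength $C$ whose components $C_I$ span $V_{(s;\lambda)}$. Its field equations are the relations of $M_\lambda$, with $p_a=\partial_a$. Thus the $r$-th derivatives of $C$ span $V_{(s+r;\lambda)}$, and $M_\lambda$ is the space of linear coordinates on the jets of solutions. These are the Bargmann--Wigner equations \cite{BB2,Sk}. They include the wave, Dirac and Maxwell equations and the equations for the linearized Weyl tensor. For $d=4$ and $\lambda=\pm s\ne0$ they are the equations of \cite{AP2} and their conjugates.

A \emph{multiplet} is a finite direct sum $\bM$ of modules $M_\lambda$, with a real structure. A complex field is counted together with its conjugate, and all fields commute. A \emph{local form} is a differential form on $\R^d$ whose coefficients are smooth complex functions of $x$ and of finitely many real jet coordinates. It is \emph{conserved} if it is closed under $\dd=\dd x^aD_a$, where $D_a$ is the total derivative. It is \emph{trivial} if it is $\dd$ of a local form. Two forms are \emph{equivalent}, written $\simeq$, if their difference is trivial. A \emph{conserved current} is a conserved $(d-1)$-form. Real currents are the real parts of complex ones.

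\subsection{Classification results}

A \emph{charge} is an equivalence class of conserved forms of degree $i\le d-2$ that are linear in the field. We write $\Q_\lambda=\bigoplus_i\Q^i_\lambda$ for the charges of helicity $\lambda$, and $\Q$ for those of a multiplet.

\begin{proposition}\label{charges}
The space $\Q_\lambda$ is finite-dimensional and lies in degrees $2\le i\le d-2$. For $1\le j<n/2$,
\[
\Q_\lambda^{j+1}\cong\bigoplus_{|\lambda_{j+1}|\le c\le\lambda_j-1}V_{(\lambda_1-1,\dots,\lambda_j-1,\,c,\,\lambda_{j+1},\dots,\lambda_m)},
\]
where $c\in s+\Z$ and $\lambda_{m+1}=0$. The same formula gives $\Q_\lambda^{d-1-j}$, with $\lambda_m$ replaced by $-\lambda_m$ if $n$ is even. For $n$ even, the middle degree is
\[
\Q_\lambda^{m+1}\cong\bigoplus_{|c|\le|\lambda_m|-1}V_{(\lambda_1-1,\dots,\lambda_{m-1}-1,\,|\lambda_m|-1,\,c)} .
\]
Every charge has a representative that is polynomial in $x$ and contains no derivatives of $C$.
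\end{proposition}

A \emph{harmonic Killing--Yano tensor} for the helicity $\lambda$ is a polynomial $Y(x)$ of degree at most $2s$, with values in $V_{(s;\lambda)}$, such that
\begin{equation}\label{KY}
\partial Y\ \text{has no component in }V_{(s+1;\lambda)},\qquad \Box Y=0 .
\end{equation}
These equations say exactly that $Y\cdot C=Y^IC_I$ satisfies the scalar wave equation on all solutions $C$. For $d=4$ the tensors $Y$ are Killing spinors, and $Y\cdot C$ is Penrose's spin lowering \cite{PR}.

For a complex conformal Killing vector $\zeta$, the operator
\[
\mathcal L_\zeta=\zeta^aD_a+\frac{d-2}{2d}\,\partial_a\zeta^a
\]
maps scalar waves to scalar waves. Any two scalar waves $u,v$ have a conserved Wronskian
\[
\Wr(u,v)=*(u\,\dd v-v\,\dd u).
\]

\begin{theorem}\label{main}
Consider any multiplet of free massless fields in dimension $d\ge4$.

(a) For $k\le d-1$, the wedge product embeds the degree $k$ part of the free graded-commutative algebra on $\Q$ into the space of classes of conserved $k$-forms. For $k\le d-2$ this embedding is onto.

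(b) Every conserved current is equivalent to a finite sum
\begin{equation}\label{normal}
\Psi\simeq\Pi+\sum\Wr(f,C_I)+\sum\Wr\bigl(Y\cdot C,\ (\mathcal L_\zeta)^r(Y'\cdot C')\bigr).
\end{equation}
Here $\Pi$ is a polynomial in the charges, the $f(x)$ are smooth solutions of $\Box f=0$, and $C,C'$ are fields of the multiplet, possibly the same. The $Y,Y'$ are harmonic Killing--Yano tensors, the $\zeta$ are conformal Killing vectors, and $r\ge0$.
\end{theorem}

Let $\D(\lambda,\mu)$ be the space of \emph{symmetry operators}. These are the linear differential operators with polynomial coefficients that express a field of helicity $\lambda$ in terms of a field of helicity $\mu$, taken modulo the field equations. By substitution they map $\Q_\lambda$ to $\Q_\mu$.

Let $\mathcal C(\lambda,\mu)$ be the space of classes of currents bilinear in two independent fields of helicities $\lambda$ and $\mu$. The characteristic of such a current $\Psi$ solves the adjoint equations of the first field and is defined up to gauge transformations. Its field strength has helicity $\lambda^*$. This gives an operator $\chi(\Psi)\in\D(\lambda^*,\mu)$, the symmetry \emph{generated} by $\Psi$. The precise definition is in Sec.~\ref{currents}.

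\begin{theorem}\label{noether}
The sequence
\[
0\to\bigoplus_{i+j=d-1}\Q^i_\lambda\otimes\Q^j_\mu\xrightarrow{\ \wedge\ }\mathcal C(\lambda,\mu)\xrightarrow{\ \chi\ }\D(\lambda^*,\mu)\to\bigoplus_i\Hom(\Q^i_{\lambda^*},\Q^i_\mu)
\]
is exact. In particular, a symmetry operator is generated by a local current if and only if it annihilates all charges.
\end{theorem}

Finally we count the quadratic currents. Consider a monomial of degree $a$ in $x$ that contains $q$ and $q'$ derivatives of fields of spins $s$ and $s'$. Its \emph{weight} is $s+s'+q+q'-a-1$. Substitution of the dilatation
\[
hC=(x\cdot\partial+s+n/2)\,C
\]
for every field $C$ preserves conservation and weight. Repeating this substitution produces a tower of currents from a given one.

\begin{theorem}\label{count}
Let $\mathbf F=\bigoplus F_\lambda$ be the sum of the helicity modules of a multiplet, and let $W$ be an irreducible $G$-module. Consider the $G$-equivariant maps from $W$ to the classes of quadratic currents of weight $w$, modulo products of charges. They form a free module of rank
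\[
\dim\Hom_L(W_w,\mathbf F\otimes\mathbf F)
\]
over the polynomial ring generated by the substitution $C\mapsto hC$.
\end{theorem}

\subsection{Preliminaries}

We use standard commutative algebra as in \cite{Ei,Ha}. For an $R$-module $K$, put $\widetilde K=\C[x]\otimes K$ and $D_a=\partial/\partial x^a+p_a$. Let $H^k(K)$ be the cohomology of $\dd$ on forms with coefficients in $\widetilde K$.

This complex is the Koszul complex computing $\Tor^R_{d-k}(\C[x],K)$, where $p_a$ acts on $\C[x]$ as $-\partial_a$. Now $\C[x]$ is the injective hull of $R/\mm$, and the \v Cech complex of $p_1,\dots,p_d$ is a flat resolution of it. Hence $H^k$ is local cohomology:
\begin{equation}\label{loc}
H^k(K)\cong H^k_\mm(K).
\end{equation}
This is an isomorphism of $\delta$-functors, given for $k=0$ by evaluation at $x=0$. It preserves degrees if $x$ and $\dd x$ have degree $-1$.

A symmetry operator is a $\C[x]$-linear map $\widetilde T:\widetilde M_\lambda\to\widetilde M_\mu$ commuting with the $D_a$. Setting $x=0$ gives a linear map $T:M_\lambda\to M_\mu$, and $\widetilde T=e^{-x\cdot p}Te^{x\cdot p}$. This identifies $\D(\lambda,\mu)$ with the maps whose sufficiently long commutators with the $p_a$ vanish, that is, with the differential operators $E_\lambda\to E_\mu$ on $X$. The \emph{order} of $T$ on $X$ is the degree in $x$ of $\widetilde T$ on the generators of $M_\lambda$. The elements of $\D(0,\lambda)$ are the \emph{scalar waves} of the field: the $u\in\widetilde M_\lambda$ with $D^aD_au=0$.

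The dilatation $h$ acts on $V_{(k;\lambda)}$ as $k+n/2$. Since the Lie derivative along $x\cdot\partial$ is null-homotopic, $h$ also acts on the degree $k$ part of $H^i(M_\lambda)$ as $k+n/2$.

Put $\rho_j=n/2-j$ and $l=\lambda+\rho$. A \emph{parameter} is a weight $a=(z;l)$ with $z\in\C$ and $\lambda$ a helicity. It is integral if $z\in l_1+\Z$. It is regular unless $z=\pm l_j$ for some $j$, or $n$ is odd and $z=0$. We call $a$ \emph{resonant} if
\begin{equation}
a\ \text{is regular and integral, and}\ |z|<|l_1| .
\end{equation}
No parameter with $s\le1/2$ is resonant.

\begin{proof}[Proof of Proposition~\ref{charges}]
Proposition~\ref{poly} below, which uses only the depth of $M_\lambda$, shows that polynomial coefficients suffice. So $\Q^i_\lambda=H^i_\mm(M_\lambda)$. This vanishes for $i\le1$ and equals $H^{i-1}(X,E_\lambda)$ for $i\ge2$.

Apply Bott's theorem \cite{Bo} on the quadric $X/\C^*$, with $z=k+n/2$. The degree $k$ part of $H^*(X,E_\lambda)$ vanishes if $a$ is singular. Otherwise it is irreducible with infinitesimal character $a$, and lies in the cohomological degree equal to the number of positive roots that are negative on $a$. That number is $0$ for $z>|l_1|$ and $n$ for $z<-|l_1|$. Therefore
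\begin{equation}\label{eig}
\text{the eigenvalues of $h$ on $\Q_\lambda$ are exactly the $z$ for which $(z;l)$ is resonant.}
\end{equation}
Sorting the entries of $a$ gives the stated modules.

For the last assertion we may assume $s\ge1$. The value of $k+i$ is $c+1$ on $\Q^{j+1}_\lambda$ and $1-c$ on $\Q^{d-1-j}_\lambda$. It is at most $s$ in the middle degree and at most $1-s$ on $H^{d-1}_\mm(M_\lambda)$. So $M_\lambda$ has Castelnuovo--Mumford regularity $s$. Its resolution is therefore linear, and the cohomology of $\dd x^ap_a$ lies in $V_{(s;\lambda)}$. The terms of highest derivative order in a conserved form are closed under $\dd x^ap_a$, so they can be removed successively.
\end{proof}

The theorems are proved in four steps:
\begin{enumerate}
\item[(i)] find all scalar waves of a field;
\item[(ii)] show that an operator annihilating the charges factors through scalar fields;
\item[(iii)] reduce all conserved forms to products of charges and to linear and bilinear currents;
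\item[(iv)] compare bilinear currents with symmetry operators through $\chi$.
\end{enumerate}

\section{Classification of symmetry operators}\label{operators}

This section carries out steps (i) and (ii).

\begin{theorem}\label{ops}
(a) Every scalar wave in $\D(0,\lambda)$ is a finite sum of waves $(\mathcal L_\zeta)^r(Y\cdot C)$.

(b) An operator in $\D(\lambda,\mu)$ annihilates $\Q_\lambda$ if and only if it is a finite sum of composites $M_\lambda\to M_0\to M_\mu$ of symmetry operators.
\end{theorem}

\subsection{Verma modules}

For a parameter $a=(z;\lambda+\rho)$, let $\Delta(a)=\Delta(\lambda,z)$ be the generalized Verma module over $\mathfrak g\otimes\C[t]$ induced from $F_\lambda\otimes\C[t]$, on which $\mathfrak n$ acts as zero and $e$ acts as $z+n/2+t$. Its infinitesimal character is $(z+t;l)$.

Invariant differential operators between homogeneous bundles on $G/H$ correspond contravariantly to homomorphisms of the modules induced from the dual fibres \cite[Sec.~1.4]{CS}. Combine this with formal transposition on $X$. The invariant volume form of $X$ has degree $n$, so transposition sends $h$ to $-h$. We obtain a covariant bijection
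\begin{equation}\label{corr}
\left\{\begin{array}{c}\text{$G$-equivariant operators of degree $w$}\\ W\otimes M_\lambda\to W'\otimes M_\mu\end{array}\right\}
\cong\Hom\bigl(W\otimes\Delta(\lambda,z),\,W'\otimes\Delta(\mu,z+w)\bigr)
\end{equation}
for finite-dimensional $G$-modules $W,W'$. It respects composition and tensor products, and $t$ corresponds to $h-z$ on the source.

Membership in a $\C[h]$-submodule can be tested by localizing at each $z\in\C$. So from now on we work over the local ring $A=\C[t]_{(t)}$. Two parameters are \emph{linked} if they are conjugate under the Weyl group of $G$.

We use the PRV theorem \cite{Ku}: if $\nu,\nu'$ are extremal weights of irreducible modules $W,W'$ and $\nu+\nu'$ is dominant, then the irreducible module of highest weight $\nu+\nu'$ occurs in $W\otimes W'$. We also use the following standard facts \cite[Chs.~7, 9]{Hu}.

\medskip\noindent
(F1) Let $b=(z';\mu+\rho)$. Then $W\otimes\Delta(b)$ has a flag with one constituent $\Delta(\lambda,z'+w)$ for each copy of $F_\lambda$ in $W_w\otimes F_\mu$. Those with smaller $w$ occur as submodules. Their parameters have the form $b+\nu$ with $\nu$ a weight of $W$. If $W$ is irreducible, $\nu$ is extremal and $b+\nu$ is a parameter, then $\Delta(b+\nu)$ occurs exactly once.

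\medskip\noindent
(F2) A module with such a flag is naturally a direct sum of blocks, one for each linkage class. Indeed, unlinked constituents are separated by a central element whose eigenvalues differ by a unit of $A$. Over $\C(t)$ all distinct constituents are separated. Hence $\Hom(W\otimes\Delta(b),\Delta(a))$ is free, over $\C[t]$ as well as over $A$, with rank equal to the multiplicity of $\Delta(a)$ in the flag.

\medskip\noindent
(F3) A surjection from a module with a flag onto $\Delta(\lambda,z)$ splits if no linked constituent has first coordinate in $\{z-1,z-2,\dots\}$. Indeed, an $L$-equivariant lift of the lowest weight space to that block is then killed by $\mathfrak n$.

\medskip\noindent
(F4) Suppose that $a,b$ are real and lie in one closed Weyl chamber, and that $W$ is irreducible with extremal weight $a-b$. Then every constituent of $W\otimes\Delta(b)$ linked to $a$ has its parameter in $\mathrm{Stab}(b)\,a$. Indeed, $|ua-b|\ge|a-b|$ for each Weyl group element $u$, with equality only if $ua\in\mathrm{Stab}(b)\,a$.

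\medskip\noindent
(F5) (Jantzen \cite[Sec.~7.9]{Hu}.) At $t=0$, translation from a regular integral weight $a$ to an integral weight $b$ in its closed chamber is exact. It sends the simple highest weight module $L(ua)$ to $L(ub)$ or to zero. Which case occurs depends only on $u$ and on the facet containing $b$. The result is non-zero if $b$ is regular.

\medskip
Let $a$ be regular and integral, and let $S$ be an irreducible spinor module. The weights $\delta$ of $S$ pair with all coroots to give $0$ or $\pm1$. So the weights $a+\delta$ lie in the closed chamber of $a$ and are pairwise unlinked, and $S\otimes\Delta(a)$ is the direct sum of its constituents. Iterate this, and stop as soon as a singular parameter is reached. For $W=S_N\otimes\dots\otimes S_1$ we obtain
\begin{equation}\label{paths}
W\otimes\Delta(a)=\bigoplus_\gamma W_\gamma\otimes\Delta(a_\gamma),\qquad \Delta(a_\gamma)=\theta_\gamma\Delta(a).
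\end{equation}
Here $\gamma$ runs over paths from $a$ to $a_\gamma$ in the closed chamber, and $W_\gamma$ is the product of the unused factors. The functor $\theta_\gamma$ is the composite of the translations along $\gamma$, so $W_\gamma\otimes\theta_\gamma$ is a direct summand of the functor $W\otimes(\cdot)$ on the block of $a$. Either $a_\gamma$ is singular, or it is regular and $W_\gamma=\C$.

If $a$ is resonant, then so is every regular $a_\gamma$. The same argument shows that $\theta_\gamma\Delta(ua)$ is $\Delta(ua_\gamma)$ or zero. Every irreducible $G$-module is a summand of some product $W$ of this kind.

\subsection{Spin lowering}

Call a homomorphism $W\otimes\Delta(0,z')\to\Delta(\lambda,z)$ \emph{algebraic} if it comes from an equivariant family of waves $Y\cdot C$ with $Y$ a harmonic Killing--Yano tensor. Constant tensors $Y$ give an algebraic surjection
\[
\pi_0:V_{(s;\lambda)}\otimes\Delta(0,z-s)\to\Delta(\lambda,z),
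\]
which is the projection onto the top constituent. The next lemma supplies the others that we need.

Choose a sign $\eta$, with $\eta=1$ if $n$ is odd, and put
\[
\sigma(\kappa)=\kappa_0+\dots+\kappa_{m-1}+\eta\kappa_m,\qquad \mu_\eta=(\tfrac12,\dots,\tfrac12,\tfrac\eta2).
\]
An integral weight $\nu$ maximizes $\sigma$ on its Weyl orbit if the terms of $\sigma(\nu)$ are non-negative. For $n$ even, one term may be negative, provided that it has the smallest absolute value.

\begin{lemma}\label{alg}
Let $\mu$ be $0$ or $\mu_\eta$. Suppose that $\nu=(w;\lambda-\mu)$ is integral and maximizes $\sigma$ on its orbit, and that $j=s-|\mu_1|-w\ge0$. Let $W$ be irreducible with extremal weight $\nu$. Then $\Hom(W\otimes\Delta(\mu,z-w),\Delta(\lambda,z))$ has rank one. Its generator expresses the field of helicity $\mu$ through $C$, without derivatives and with coefficients of degree $j$ in $x$.
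\end{lemma}

\begin{proof}
The rank is one by (F1) and (F2). The module $M_\mu$ is generated by $U=V_{(|\mu_1|;\mu)}$. Since $(s;\lambda)=\nu+(j+|\mu_1|;\mu)$, the PRV theorem gives a non-zero $G$-map
\[
W\otimes U\to\Sym^jV\otimes V_{(s;\lambda)}\subset\widetilde M_\lambda .
\]
We show that it satisfies the field equation of helicity $\mu$, which is the wave or the Dirac equation. Applying that equation gives $G$-maps
\[
W\otimes U'\to\Sym^iV\otimes V_{(k;\lambda)},\qquad k-i>s-j .
\]
Here $U'$ is trivial if $\mu=0$ and is a spinor module otherwise, so $\sigma\le\sigma(|\mu_1|;\mu)$ on its weights. If such a map is non-zero, then $(k;\lambda)$ is a weight of $W\otimes U'\otimes\Sym^iV$. This gives
\[
\sigma(k;\lambda)\le\sigma(\nu)+\sigma(|\mu_1|;\mu)+i=\sigma(s;\lambda)-j+i,
\]
that is, $k-i\le s-j$, a contradiction.

We have thus found a symmetry operator of degree $w$ and order $j$. Every non-zero operator of degree $w$ has order at least $j$, because $M_\lambda$ starts in degree $s$. Multiplication by a non-constant polynomial in $h$ raises the order. So our operator is a generator.
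\end{proof}

A field $\psi$ of helicity $\mu_\eta$ has the scalar waves $(x^a\gamma_a\epsilon)\cdot\psi$, where $\epsilon$ lies in a spinor module $S$. They define
\[
\tau:S\otimes\Delta(0,z+\tfrac12)\to\Delta(\mu_\eta,z),
\]
which is a generator by the same order argument. The other constituent of the source has first coordinate $z+1$. For $z>0$ the Casimir operator separates the two constituents, so
\begin{equation}\label{twistor}
\tau\ \text{is a split surjection for }z>0 .
\end{equation}
If $\mu=\mu_\eta$ in Lemma~\ref{alg} and $j+1\le2s$, then the composite of the generator with $1\otimes\tau$ is algebraic. If $\mu=0$ and $j\le 2s$, the generator itself is algebraic.

\begin{lemma}\label{split}
Let $a=(z;l)$ be non-resonant. Then some algebraic homomorphism onto $\Delta(a)$ is split surjective. If $z\notin\frac12\Z_{>0}$, then every surjection onto $\Delta(a)$ from a module with a flag splits.
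\end{lemma}

\begin{proof}
Let $(z'';l'')$ be a parameter linked to $a$, with $z''-z\in\Z$. We claim that
\begin{equation}\label{link}
z''=\pm z,\qquad\text{or}\qquad a\text{ is regular and integral, with }|z''|\le|l_1|<|z| .
\end{equation}
Suppose that $z''\ne\pm z$. Then $z''=\pm l_j$ for some $j$, so $a$ is integral. Up to signs, the entries of $l''$ are $z$ and the $l_i$ with $i\ne j$. Since $l''$ is regular for $L$, it follows that $a$ is regular. As $a$ is non-resonant, this proves the claim.

If $z\notin\frac12\Z_{>0}$, then \eqref{link} excludes $z''\in\{z-1,z-2,\dots\}$. So (F3) applies, in particular to $\pi_0$.

Now let $z\in\frac12\Z_{>0}$. Choose $\eta$ with $\eta\lambda_m\ge0$. Put $\mu=0$ if $s$ is an integer and $\mu=\mu_\eta$ otherwise. Lemma~\ref{alg} applies to $\nu=(0;\lambda-\mu)$. Let $(z'';l'')=(z;\mu+\rho)+\nu'$ be a constituent of $W\otimes\Delta(\mu,z)$ linked to $a$. There are three possibilities.
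\begin{itemize}
\item If $z''=-z$, then $l''$ equals $l$ up to the sign of the last entry. This gives $|\nu'|>|\nu|$, which is impossible.
\item In the second case of \eqref{link} we have $|l''_1|=z>|l_1|$. This gives $|\nu'_1|>s-|\mu_1|$, which exceeds every entry of $\nu$. This too is impossible.
\item If $z''=z$, then $l''=l$.
\end{itemize}
So the block of $a$ is $\Delta(a)$ itself, and the generator of Lemma~\ref{alg} is split surjective. If $\mu\neq0$, compose with $1\otimes\tau$ and use \eqref{twistor}.
\end{proof}

Call a finite direct sum of modules $W\otimes\Delta(0,z')$ a \emph{scalar module}. By Lemma~\ref{split}, every non-resonant $\Delta(a)$ is a direct summand of a scalar module. The next two lemmas treat the resonant parameters.

\begin{lemma}\label{zero}
If $a=(z;l)$ is resonant, then multiplication by $t$ on $\Delta(a)$ factors through a scalar module.
\end{lemma}

\begin{proof}
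Let $|l_j|$ be the smallest of the numbers $|l_i|$ that exceed $|z|$. Put $z_b=\pm|l_j|$, with the sign of $z$ (either sign if $z=0$). Then $b=(z_b;l)$ lies in the closed chamber of $a$, on exactly one root hyperplane.

Let $W$ have extremal weight $a-b$. By (F4), the block of $a$ in $W\otimes\Delta(b)$ has the constituent $\Delta(a)$ and at most one other, $\Delta(a')$. Here $a'$ is the reflection of $a$, and its first coordinate is $z_b$. If $\Delta(a')$ is absent, $\Delta(a)$ is a summand.

Otherwise, subtract from the Casimir operator its eigenvalue on $\Delta(a')$. If $\Delta(a)$ is the submodule, the result maps the block into $\Delta(a)$. If $\Delta(a)$ is the quotient, the result factors through $\Delta(a)$. In both cases the difference of eigenvalues, $2(z-z_b)t$, factors as an endomorphism of $\Delta(a)$ through $W\otimes\Delta(b)$. Since $b$ is non-resonant, Lemma~\ref{split} finishes the proof.
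\end{proof}

\begin{lemma}\label{wall}
Let $a=(z;l)$ be resonant, and let $\gamma$ be a path in \eqref{paths} with $a_\gamma$ singular. Then there is an algebraic homomorphism $\pi$ into $\Delta(a)$ such that $\theta_\gamma\pi$ is split surjective.
\end{lemma}

\begin{proof}
If the first coordinate of $a_\gamma$ is at most $0$, take $\pi=\pi_0$ and use the last assertion of Lemma~\ref{split}.

Otherwise $a_\gamma$ lies on exactly one root hyperplane, $\kappa_0=\pm\kappa_i$, which is a wall of the chamber of $a$. We choose a parameter $b$ on the same wall, of helicity $0$ or $\mu_\eta$, such that Lemma~\ref{alg} applies to $\nu=a-b$.

\emph{Case 1: $n$ is odd or $i<m$.} The wall is $\kappa_0=\kappa_i$, and
\[
|l_{i+1}|<z<l_{\max(i-1,1)},\qquad l_{m+1}=0 .
\]
Take $b=(\rho_i;\rho)$ and $\eta\lambda_m\ge0$. Then $\nu=(w;\lambda)$, where $w=z-\rho_i$ satisfies $0\le w\le s$.

\emph{Case 2: $n$ is even and the wall is $\kappa_0=\eta\kappa_m$.} Take $b=(\frac12;\mu_\eta+\rho)$. The terms of $\sigma(\nu)$ are
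\[
z-\tfrac12,\quad\lambda_1-\tfrac12,\ \dots,\ \lambda_{m-1}-\tfrac12,\quad\eta\lambda_m-\tfrac12 .
\]
Either $m\ge2$ and $|\lambda_m|+1\le z\le\lambda_{m-1}$, or $|z|\le\eta\lambda_m-1$. In the first case only the last term can be negative, and in the second case only the first. That term has the smallest absolute value. Also $j=s-z$ lies between $0$ and $2s-1$.

In both cases $b$ lies in the closed chamber of $a$ and in the same facet as $a_\gamma$. Let $\pi':W\otimes\Delta(b)\to\Delta(a)$ be the generator given by Lemma~\ref{alg}. By \eqref{twistor}, it suffices to show that $\theta_\gamma\pi'$ is split surjective.

Let $\mathcal B$ be the block of $a$ in $W\otimes\Delta(b)$. By (F4), its constituents have parameters $a$ and possibly the reflection of $a$ in the wall. This reflection fixes $a_\gamma$, so all constituents of $\theta_\gamma\mathcal B$ equal $\Delta(a_\gamma)$. By (F3), $\theta_\gamma\mathcal B$ is a direct sum of copies of $\Delta(a_\gamma)$, whose endomorphism ring is $A$. It is therefore enough to prove that $\theta_\gamma\pi'$ is non-zero modulo $t$.

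Since $\pi'$ is a generator, its image $I$ modulo $t$ is non-zero. By adjunction there is a non-zero map $\Delta(b)/t\Delta(b)\to W^*\otimes I$. So translation from $a$ to $b$ does not kill $I$. By (F5), $\theta_\gamma$ does not kill $I$ either. Since $\theta_\gamma$ is exact, $\theta_\gamma I$ is the image of $\theta_\gamma\pi'$ modulo $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{ops}}

Every symmetry operator is a finite sum of homogeneous operators lying in finite-dimensional $G$-modules. The subspaces in the theorem are graded and are stable under $G$ and under composition with $h$. So we may use \eqref{corr} and localize.

(a) We first show that the waves $Y\cdot C$ generate $\D(0,\lambda)$ under composition with $\D(0,0)$. By adjunction, it suffices to show that each
\[
f:\Delta(0,z')\to W\otimes\Delta(a)
\]
is a sum of maps that factor through $1\otimes\pi$ with $\pi$ algebraic. For non-resonant $a$ this follows from Lemma~\ref{split}.

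For resonant $a$ we may take $W$ to be a product of spinor modules and use \eqref{paths}. The components of $f$ with $a_\gamma$ regular vanish by (F2), because no scalar parameter is resonant. The component with $a_\gamma$ singular lifts through $1\otimes\theta_\gamma\pi$, by Lemma~\ref{wall}. Since $W_\gamma\otimes\theta_\gamma$ is a summand of $W\otimes(\cdot)$, it lifts through $1\otimes\pi$.

By Eastwood's theorem \cite{Ea}, the algebra $\D(0,0)$ of symmetries of the wave equation is generated by the $\mathcal L_\zeta$. By the Poincar\'e--Birkhoff--Witt theorem and polarization, it is spanned by the powers $(\mathcal L_\zeta)^r$. This proves (a).

(b) Composites through $M_0$ annihilate the charges, because $\Q_0=0$. Conversely, let $f:\Delta(a)\to W\otimes\Delta(b)$ come from operators that annihilate the charges. We must factor $f$ through a scalar module. If $a$ or $b$ is non-resonant, Lemma~\ref{split} does this.

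Otherwise take $W$ to be a product of spinor modules and decompose $W\otimes\Delta(b)$ by \eqref{paths}. The components of $f$ with $b_\gamma$ singular factor through scalar modules by Lemma~\ref{split}. By (F2), the remaining non-zero components are endomorphisms $g_\gamma\in A$ of $\Delta(a)$.

Assign to $W'\otimes\Delta(\lambda,z)$ the kernel of $h-z$ on $W'\otimes\Q_\lambda$. This is an additive functor on the localized homomorphisms, and $t$ acts on it as zero. It kills $f$, and hence each $g_\gamma$. By \eqref{eig} it is non-zero on $\Delta(a)$. So $g_\gamma(0)=0$, and Lemma~\ref{zero} applies. \qed

\section{Classification of conserved currents}\label{currents}

\subsection{Reduction to linear and bilinear currents}

Regard $\bM^{\otimes N}$ as a coherent sheaf on $V^N$. It is also an $R$-module through the total momentum $P=p^{(1)}+\dots+p^{(N)}$. Put $Z_c=\{P=c\}$. Forms that are homogeneous polynomials of degree $N$ in the jets are the permutation invariant forms with coefficients in $C^\infty(\R^d)\otimes\bM^{\otimes N}$.

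\begin{lemma}\label{depth}
Let $N\ge2$. The depth of $\bM^{\otimes N}$ is at least $2N$ at the origin. At every other scheme point of $Z_c$ it is at least $d$, except when $N=2$ and $c=0$, in which case it is at least $d-1$.
\end{lemma}

\begin{proof}
The sheaf $\bM$ is locally free on the smooth variety $X$, and has depth at least $2$ at the origin because it consists of sections on $X$. On the stratum where exactly $j$ momenta are non-zero, the depth is therefore at least
\[
2(N-j)+\operatorname{codim}(Z_c\cap X^j\subset X^j).
\]
For $j=1$ the codimension is at least $d-1$.

For $j\ge2$ the map $P:X^j\to V$ is a submersion except where all momenta are proportional. Off that locus the codimension is $d$. The part of $Z_c$ inside that locus has dimension $d+j-3$ if $c=0$, and at most $j-1$ if $c\ne0$. Its codimension in $X^j$ is $d-1$ if $j=2$ and $c=0$, and is at least $2d-3\ge d$ in all other cases. The lemma follows.
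\end{proof}

The first half of the next proof is a form of the usual symbol argument for characteristic cohomology \cite{BG}.

\begin{proposition}\label{poly}
For $k\le d-1$, the space of classes of conserved $k$-forms is the direct sum over $N$ of the classes of forms that are homogeneous polynomials of degree $N$ in the jets. Polynomial coefficients in $x$ give the same classes as smooth coefficients, except when $N=1$ and $k=d-1$.
\end{proposition}

\begin{proof}
Let $\omega$ be a conserved $k$-form. Its $d$-th variation $\omega^{(d)}(\phi;\psi_1,\dots,\psi_d)$ is a closed form with coefficients in $\mathcal F\otimes\bM^{\otimes d}$, where $\mathcal F$ is the algebra of local functions of the fields $\phi$.

Filter this complex by the degree in $\bM^{\otimes d}$. The leading part of $\dd$ is the $\mathcal F$-linear Koszul differential $\dd x^aP_a$. By Lemma~\ref{depth} with $N=d$, it is exact in form degrees below $d$. Descent on the filtration gives $\omega^{(d)}=\dd\beta$. The remainder in the Taylor expansion of $\omega$ is then
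\[
\int_0^1\frac{(1-u)^{d-1}}{(d-1)!}\,\omega^{(d)}(u\phi;\phi,\dots,\phi)\,du
=\dd\int_0^1\frac{(1-u)^{d-1}}{(d-1)!}\,\beta(u\phi;\phi,\dots,\phi)\,du ,
\]
which is trivial. Taylor coefficients commute with $\dd$, so the sum over $N$ is direct.

By the Ehrenpreis--Malgrange theorem, $C^\infty(\R^d)$ is an injective $R$-module \cite{Ob}. So is $\C[x]$, and hence $C^\infty(\R^d)=\C[x]\oplus J$. The injective module $J$ has no $\mm$-torsion, since a function with polynomial derivatives is a polynomial. It is therefore a direct sum of modules over the local rings $R_{\mathfrak q}$ with $\mathfrak q\ne\mm$. The difference between smooth and polynomial coefficients is $\Tor^R_{d-k}(J,\bM^{\otimes N})$.

For $N\ge2$, Lemma~\ref{depth} shows that $P-c$ is a regular sequence on $\bM^{\otimes N}$ at each point of $Z_c$ with $c\ne0$. By the local criterion for flatness, $\bM^{\otimes N}$ is flat over $V\setminus0$. So this Tor group vanishes. For $N=1$ the projective dimension on $V\setminus0$ is at most one, so the group vanishes for $k\le d-2$. The case $N=0$ is the Poincar\'e lemma.
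\end{proof}

\begin{proposition}\label{prod}
For $N\ge2$ and $k\le d-1$, the wedge product
\[
\bigoplus_{i_1+\dots+i_N=k}\Q^{i_1}\otimes\dots\otimes\Q^{i_N}\to H^k(\bM^{\otimes N})
\]
is bijective, except when $N=2$ and $k=d-1$. In that case it is injective, and its image consists of the classes killed by a power of $\mm$ acting on the first factor.
\end{proposition}

\begin{proof}
Apply \eqref{loc} on the product of $N$ copies of spacetime. By the K\"unneth formula, the left side is the local cohomology $H^k_{\{0\}}(\bM^{\otimes N})$ at the origin of $V^N$. Only charges occur in it, because each factor has degree at least $2$. By \eqref{loc} on one copy, the right side is $H^k_{Z_0}(\bM^{\otimes N})$.

The wedge product is restriction to the diagonal of spacetime. Restriction is a morphism of universal $\delta$-functors, and in degree zero it is the inclusion of sections supported at $0$ into those supported on $Z_0$. So it is the natural map in the exact sequence
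\[
H^{k-1}_{Z_0\setminus0}(V^N\setminus0)\to H^k_{\{0\}}\to H^k_{Z_0}\to H^k_{Z_0\setminus0}(V^N\setminus0).
\]
By Lemma~\ref{depth}, both outer terms vanish, apart from the last one when $N=2$ and $k=d-1$.

In that case the lower local cohomology sheaves vanish, so the last term is the space of sections of a sheaf supported on $Z_0\setminus0$. There the first momentum is non-zero, so no non-zero section is killed by a power of $\mm$. On the other hand, every element of $H^k_{\{0\}}$ is killed by a power of $\mm$.
\end{proof}

\subsection{Characteristics}

Let $M$ be $M_\lambda$ with $p$ replaced by $-p$, which is isomorphic to $M_\lambda$. Let $R$ act on $\widetilde M_\mu$ through the $D_a$. The complex of bilinear forms is a Koszul complex, so
\[
\mathcal C(\lambda,\mu)=H^{d-1}(M_\lambda\otimes M_\mu)=\Tor_1^R(M,\widetilde M_\mu).
\]
Choose a finite graded free resolution $\mathsf F_\bullet\to M$, and put $B=\operatorname{coker}(\mathsf F_0^*\to\mathsf F_1^*)$. This is the module of the adjoint field equations. It contains
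\[
\Ext^1_R(M,R)\cong\Hom_{M_0}(M,M_0)(2)\cong M_{\lambda^*}(2).
\]
A cycle representing an element $\Psi$ of $\Tor_1$ is an $R$-linear map $B\to\widetilde M_\mu$, the characteristic of $\Psi$. Boundaries vanish on $\Ext^1_R(M,R)$. Restriction to this submodule therefore defines
\[
\chi:\mathcal C(\lambda,\mu)\to\Hom_R(M_{\lambda^*},\widetilde M_\mu)=\D(\lambda^*,\mu).
\]
It sends currents of weight $w$ to operators of degree $w$. It commutes with the substitution of symmetry operators in the second field.

\begin{proposition}\label{char}
(a) The kernel of $\chi$ is spanned by the products of two charges.

(b) Every operator $\chi(\Psi)$ annihilates the charges.

(c) Every class in $\mathcal C(\lambda,0)$ is a Wronskian $\Wr(u,\phi)$, where $u\in\D(0,\lambda)$ and $\phi$ is the scalar field. The map $\chi:\mathcal C(\lambda,0)\to\D(\lambda^*,0)$ is onto.
\end{proposition}

\begin{proof}
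(a) After inverting any $p_a$, the module $M$ has projective dimension at most one, and $\chi$ becomes an isomorphism. So the kernel is $\mm$-torsion. The target has no $\mm$-torsion, since $H^0(M_\mu)=0$. Now apply Proposition~\ref{prod}.

(b) The map $\mathsf F_0^*\to\mathsf F_1^*$ is injective, because $M$ is a torsion module. So $B$ has projective dimension at most one, and $H^i(B)=0$ for $i\le d-2$ by \eqref{loc}. The operator $\chi(\Psi)$ factors through $\widetilde B$.

(c) Use the resolution $0\to R\to R\to M_0\to0$, given by $p^2$, for the second field. It identifies $\mathcal C(\lambda,0)$ with the kernel of $D^aD_a$ on $\widetilde M_\lambda$. By Green's identity, $u$ corresponds to $\pm\Wr(u,\phi)$.

The map $\chi$ is an edge map of the spectral sequence
\[
\Ext^i_R\bigl(\Ext^j_R(M,R),\widetilde M_0\bigr)\Longrightarrow\Tor^R_{j-i}(M,\widetilde M_0).
\]
The obstructions to its surjectivity lie in the terms with $i=j\ge2$. By local duality, $\Ext^j_R(M,R)$ has finite length for $2\le j\le d-2$ and vanishes for larger $j$. For $j\le d-2$ we have $\Ext^j_R(R/\mm,\widetilde M_0)=H^j(M_0)=0$. So all the obstructions vanish.
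\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{noether}]
Exactness at the first two places follows from Propositions~\ref{prod} and~\ref{char}(a). By Proposition~\ref{char}(b), the image of $\chi$ annihilates the charges.

Conversely, suppose that $T\in\D(\lambda^*,\mu)$ annihilates the charges. By Theorem~\ref{ops}(b), $T=\sum v_i\circ T_i$ with $T_i\in\D(\lambda^*,0)$ and $v_i\in\D(0,\mu)$. By Proposition~\ref{char}(c), $T_i=\chi(\Wr(u_i,\phi))$ for scalar waves $u_i\in\D(0,\lambda)$. Substituting $v_i$ for $\phi$ gives
\begin{equation}\label{wron}
T=\chi\Bigl(\sum_i\Wr(u_i,v_i)\Bigr).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take permutation invariants in Proposition~\ref{prod} and use Proposition~\ref{poly}. This proves (a), and reduces (b) to linear and bilinear currents.

Since $C^\infty(\R^d)$ is injective, the classes of linear currents form the space
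\[
\Tor_1^R(M,C^\infty)=\Hom_R(\Ext^1_R(M,R),C^\infty).
\]
The components $C_I$ define a surjection from a sum of copies of $M_0$ onto $M_\lambda$. It induces an injection on $\Ext^1_R(\cdot,R)=\Hom_{M_0}(\cdot,M_0)(2)$, and hence a surjection on linear currents. By Green's identity, the linear currents of a scalar field $\phi$ are the $\Wr(f,\phi)$ with $\Box f=0$. This gives the first sum in \eqref{normal}.

Let $\Psi$ be bilinear. Apply \eqref{wron} to $T=\chi(\Psi)$. By Proposition~\ref{char}(a), $\Psi$ is equivalent to $\sum\Wr(u_i,v_i)$ plus products of charges. Theorem~\ref{ops}(a) describes the waves $u_i$ and $v_i$.

The Wronskian is conformally invariant. So $\Wr(\mathcal L_\zeta u,v)+\Wr(u,\mathcal L_\zeta v)$ is the total Lie derivative of a closed form, and is trivial. All Lie derivatives can therefore be moved to the second wave. Applying Theorem~\ref{ops}(a) once more to that wave gives \eqref{normal}.
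\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $h_1,h_2$ be the dilatations of the two fields in a bilinear current. By \eqref{corr} and (F2), the equivariant maps from $W$ to the operators of degree $w$ in $\D(\lambda^*,\mu)$ form a free $\C[h]$-module of rank
\[
\dim\Hom_L(W_w\otimes F_{\lambda^*},F_\mu)=\dim\Hom_L(W_w,F_\lambda\otimes F_\mu).
\]
By Theorem~\ref{noether}, the bilinear currents modulo products of charges give a submodule of finite codimension. Summing over $\lambda$ and $\mu$, we obtain a free $\C[h_2]$-module of the stated rank.

On classes of weight $w$ we have $h_1+h_2=w$. So $y=h_2-w/2$ anticommutes with the exchange of the two fields, and maps the symmetric and antisymmetric parts injectively into each other. Each part is therefore free of the stated rank over $\C[y^2]$. The quadratic currents are the symmetric part, and the substitution $C\mapsto hC$ acts on them as $h_1h_2=w^2/4-y^2$.
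\end{proof}

\section{Conserved quantities}\label{quantities}

For solutions with compact spatial support, the last sum in \eqref{normal} gives the conserved quantities
\[
\int_{x^0=\mathrm{const}}(u\,\partial_0v-v\,\partial_0u)\,d^{\,d-1}x,\qquad u=Y\cdot C,\quad v=(\mathcal L_\zeta)^r(Y'\cdot C').
\]
For $d=4$ there are no products of charges of degree three. So the stress-energy, zilch and chiral quantities of \cite{AP2}, and all quantities that couple two different spins, are sums of such integrals.

For the Maxwell field $F$ the charges are $F$ and $*F$. The first equation in \eqref{KY} is the conformal Killing--Yano equation. Its solutions are spanned by
\[
k_{ab},\qquad x_{[a}k_{b]},\qquad k_{abc}x^c,\qquad x^2k_{ab}+2x_ak_{bc}x^c-2x_bk_{ac}x^c ,
\]
where the $k$ are constant forms. The d'Alembertian of the last solution is $2(d-4)k_{ab}$, so it is harmonic only for $d=4$.

The products $F\wedge F$ for $d=5$ and $F\wedge F\wedge F$ for $d=7$ are non-trivial currents. The second shows that the reduction to linear and quadratic currents in \cite{AP2} fails in higher dimensions. The dilatation acts on the two charges as $\pm(d-4)/2$, so by Theorem~\ref{noether} it has a local current only for $d=4$.

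\begin{corollary}
In every dimension $d\ge4$, the Lorentz transformations of a massless field are generated by local currents if and only if $s\le1$. For $d\ge5$, the translations of the field of helicity $(\frac32,\frac12,\dots,\frac12)$ are generated by local currents.
\end{corollary}

\begin{proof}
The Lorentz generators act on $\Q_\lambda$ through its $G$-module structure, because Lie derivatives of forms are null-homotopic. By Proposition~\ref{charges}, this action is trivial exactly when $s\le1$.

For the stated helicity, each $\Q^i_\lambda$ lies in a single degree $k$. Translations raise $k$ by one, so they act as zero. Both claims now follow from Theorem~\ref{noether}.
\end{proof}

The first statement is a sharp form of the Weinberg--Witten restriction \cite{WW}; compare \cite{BCM}. The second does not conflict with that restriction, because our currents may depend explicitly on $x$.

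\section{Concluding remarks}\label{remarks}

Theorem~\ref{main} gives an explicit spanning set for the local conservation laws of all free massless fields of finite spin in flat spacetime of dimension $d\ge4$. Theorem~\ref{noether} decides when a bilinear current is trivial: its symmetry operator must vanish, and the product of charges that remains must be zero.

In one respect the four-dimensional results of \cite{AP2} remain sharper. They represent a current without raising its derivative order, and they count the currents of each order. The representation \eqref{normal} need not have minimal order, and Theorem~\ref{count} counts towers by Lorentz type and weight. We have not determined the derivative order at which each tower begins.

The currents considered here are built from field strengths. Currents that involve gauge potentials explicitly, and fields on curved backgrounds, lie outside the classification.

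\end{document}
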